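# Optimal local fields and sampling times for non-ergodic stochastic processes of macroscopic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wittmer, Semenov and Baschnagel wrote the internal and external variances of a non-ergodic system as volume averages of correlation functions of a local field. For their local variance field, thermal noise hides the differences between basins until the sampling time is of order $V^{2\gamma}$, where $V$ is the volume and $V^{-\gamma}$ the non-ergodicity parameter. We determine, up to constant factors, how far this can be improved. The fields may be non-Gaussian and correlated in time, and the quenched disorder may have any range. For exponentially decaying thermal correlations, another local field has the same three variances and an internal correlation function smaller by a factor $V/\ln^dV$ at every nonzero wavevector. No field does better. The shortest sampling time that resolves the non-ergodicity parameter is $\max(1,V^{2\gamma-1}\ln^dV)$. For thermal correlations decaying as $r^{-d-\sigma}$, the time $V^{2\gamma}$ can be beaten if and only if $\sigma>\gamma d$. We also prove that the internal correlation function of the original field levels off at half the internal variance, and show where the scaling law proposed for it fails.

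## 1 Introduction

### 1.1 Background

In a non-ergodic system each independently prepared configuration $c$ stays in one basin. The variance of a time average $\mathcal O$ is then the sum of an internal part, due to fluctuations within the basins, and an external part, due to differences between them [1,2]. The main result of Ref. [1] is a spatial version of this statement. If $\mathcal O$ is the volume average of a local field, each variance is the volume average of a correlation function, and

$$C_{\rm tot}(\mathbf r)=C_{\rm int}(\mathbf r)+C_{\rm ext}(\mathbf r).\tag{1}$$

The central example is the empirical variance $v$ of a volume-averaged variable, which measures a susceptibility or a contribution to an elastic modulus. For long sampling times $\Delta\tau$, its external standard deviation tends to the non-ergodicity parameter $\Delta_{\rm ne}\sim V^{-\gamma}$. Its internal variance is of order $1/\Delta\tau$, whatever the volume. The external part therefore dominates only for $\Delta\tau\gg V^{2\gamma}$ [1,3].

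For the associated local field $v_{\mathbf r}$, Ref. [1] proposes

$$C_{\rm int}[v](\mathbf r)=\big[V(1-\alpha)c(\mathbf r)+\alpha\big]\,\delta v_{\rm int}^2,\qquad \alpha=\tfrac12,\tag{2}$$

with a normalized, decaying, $\Delta\tau$-independent function $c(\mathbf r)$. This is derived there for uncoupled springs, tested numerically, and stated without proof for general Gaussian fields.

### 1.2 Motivations

Many local fields have the same volume average, so Eq. (1) leaves a choice. We ask which choice has the least internal noise, and whether any analysis of the data can beat the time $V^{2\gamma}$.

Several of our tools are known.

- The lack of self-averaging of fluctuation estimates was analyzed in Ref. [4].
- Reducing noise by truncating a sum of covariances goes back to lag-window spectral estimation, with logarithmic and power-law windows [5]. Spatial truncation is used in lattice QCD [6,7], where Ref. [6] finds a gain of the total volume over the window volume, and for Green–Kubo integrals [8].
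- Products of independent runs are used to remove bias from disorder averages [9].
- Our lower bounds use the two-point and random-sign methods of minimax statistics [10]. Ref. [11] treats a related testing problem for covariance matrices.

The truncation works [5–8] estimate the mean of a quantity in one ergodic ensemble. Our target is its variation between basins, which itself vanishes as $V$ grows. To our knowledge the optimal resolution for this problem has not been determined.

### 1.3 New key results

**Optimal local field (Theorem 2).** We give a field that satisfies Eq. (1) with the same three variances as $v_{\mathbf r}$. For $N$ time entries and exponentially decaying thermal correlations, it lowers $C_{\rm int}(\mathbf q\neq\mathbf 0)$ from order $1/N$ to order $\ln^d(VN)/(VN)$. A matching lower bound holds for every other field.

**Optimal sampling time (Theorem 3).** We find the smallest measurable value of $\Delta_{\rm ne}^2$, and of $C_{\rm ext}(\mathbf q)$, as a function of the volume and of the numbers of basins, series and time entries. For a signal $V^{-2\gamma}$ with $0<\gamma\le1/2$, and fixed numbers of basins and series, the following series lengths are necessary and sufficient.

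| Data and thermal correlations | Order of $N$ | Case $\gamma=1/2$ |
|---|---|---|
| Only the modes that determine $v$ or $v_{\mathbf q}$ | $V^{2\gamma}$ | $V$ |
| Full field, decay $e^{-r/\xi}$ | $\max(1,V^{2\gamma-1}\ln^dV)$ | $\ln^dV$ |
| Full field, decay $r^{-d-\sigma}$ | $\min\{V^{2\gamma},\max(1,V^{2\gamma-1+\gamma d/\sigma})\}$ | $\min(V,V^{d/2\sigma})$ |

**Status of Eq. (2) (Theorem 1).** The plateau $\alpha=1/2$ holds without Gaussianity and for every sampling time, provided the thermal correlations are summable in the sense of Sec. 2.2 and the disorder decorrelates. Gaussianity alone guarantees neither the plateau value nor a $\Delta\tau$-independent $c(\mathbf r)$.

**Coupled springs (Theorem 4).** For a family of lattice spring models we obtain $\gamma$ at any coupling strength, and show that a $V$-independent sampling time suffices.

### 1.4 Outline

Section 2 fixes the notation and assumptions. Section 3 treats the correlation functions and Sec. 4 the non-ergodicity parameter. The proofs are in Appendices A–D. All results are analytical.

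## 2 Conventions and technicalities

### 2.1 Notations

The lattice is periodic, with $V=L^d$ sites, $L\ge2$, and $|\mathbf r|$ is the periodic maximum norm. As in Ref. [1], $\mathbf E^l$ and $\mathbf V^l$ are the mean and variance over an index $l$, and $f_{\mathbf q}=\mathbf E^{\mathbf r}f_{\mathbf r}e^{\mathrm i\mathbf q\cdot\mathbf r}$.

In each basin $x_{t\mathbf r}$ is stationary in time. A series has $N$ entries, so $\Delta\tau=N\delta\tau$. The symbols $\langle\cdot\rangle$, Cov and $\kappa$ denote the mean, covariance and fourth cumulant within a basin. The basin index is usually omitted. For a local field $\mathcal O_{\mathbf r}$ with overall mean $\bar{\mathcal O}$,

$$C_{\rm int}(\mathbf r)=\mathbf E^c\mathbf E^{\mathbf r'}\mathrm{Cov}(\mathcal O_{\mathbf r'},\mathcal O_{\mathbf r'+\mathbf r}),\qquad C_{\rm ext}(\mathbf r)=\mathbf E^c\mathbf E^{\mathbf r'}\langle\mathcal O_{\mathbf r'}\rangle\langle\mathcal O_{\mathbf r'+\mathbf r}\rangle-\bar{\mathcal O}^2 .$$

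For $\mathbf q\ne\mathbf 0$ this gives $C_{\rm int}(\mathbf q)=\mathbf E^c\langle|\mathcal O_{\mathbf q}-\langle\mathcal O_{\mathbf q}\rangle|^2\rangle$ and $C_{\rm ext}(\mathbf q)=\mathbf E^c|\langle\mathcal O_{\mathbf q}\rangle|^2$.

Put $y_{t\mathbf r}=\sqrt\beta\,(x_{t\mathbf r}-\langle x_{t\mathbf r}\rangle)$, with $\beta$ the inverse temperature, and regard $y_{\mathbf r}$ as a vector with $N$ components. The field of Ref. [1] is

$$v_{\mathbf r}=\sum_{\mathbf s}y_{\mathbf r}^{T}Py_{\mathbf s},\qquad P=\frac1N\Big(I-\frac{\mathbf 1\mathbf 1^T}{N}\Big),\qquad v=\mathbf E^{\mathbf r}v_{\mathbf r}.\tag{3}$$

Since $P\mathbf 1=0$, it can be computed without knowing $\langle x_{t\mathbf r}\rangle$. Its mode $v_{\mathbf q}$ depends only on the two modes $x_{t\mathbf 0}$ and $x_{t\mathbf q}$.

We use the $N\times N$ matrices

$$G_{\mathbf r\mathbf s}=\langle y_{\mathbf r}y_{\mathbf s}^T\rangle,\qquad g_{\mathbf r}=\sum_{\mathbf s}G_{\mathbf r\mathbf s},\qquad\Gamma=\mathbf E^{\mathbf r}g_{\mathbf r}.$$

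The equal-time covariance is $G^0_{\mathbf r\mathbf s}=\langle y_{t\mathbf r}y_{t\mathbf s}\rangle$. The local susceptibility is $\chi_{\mathbf r}=\sum_{\mathbf s}G^0_{\mathbf r\mathbf s}$, with volume average $\chi$.

### 2.2 Clustering within the basins

Fix $K\ge2$, $\tau_{\rm b}>0$ and one of the envelopes

$$\text{(E)}\quad\psi(\mathbf r)=e^{-|\mathbf r|/\xi},\qquad\qquad\text{(P)}\quad\psi(\mathbf r)=(1+|\mathbf r|)^{-d-\sigma},\quad\sigma>0 .$$

A basin is *admissible* if, for all sites and all times $i,j,i',j'$,

$$|\langle y_{i\mathbf r}y_{i'\mathbf r'}\rangle|\le K\psi(\mathbf r-\mathbf r')\,e^{-|i-i'|/\tau_{\rm b}},\tag{4}$$

$$\sum_{\mathbf s,\mathbf s'}|\kappa(y_{i\mathbf r},y_{j\mathbf s},y_{i'\mathbf r'},y_{j'\mathbf s'})|\le K^2\psi(\mathbf r-\mathbf r')\,e^{-|i-i'|/\tau_{\rm b}}.\tag{5}$$

These conditions concern the thermal fluctuations only. They do not restrict the range of the quenched disorder. Equation (4) gives $\langle v_{\mathbf r}\rangle=\mathrm{tr}(Pg_{\mathbf r})=\chi_{\mathbf r}+O(1/N)$, and hence $\Delta_{\rm ne}^2=\mathbf V^c\chi$.

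The relations $\lesssim$ and $\asymp$ hide constants that depend only on $d$, $K$, $\tau_{\rm b}$ and $\xi$ or $\sigma$.

A window $|\mathbf r|\le\ell$ contains $n_\ell=\min(2\ell+1,L)^d$ sites. The weight outside it is $\epsilon_\ell=\sum_{|\mathbf r|>\ell}\psi(\mathbf r)$. We have $\epsilon_\ell\lesssim e^{-\ell/2\xi}$ in case (E), $\epsilon_\ell\lesssim\ell^{-\sigma}$ in case (P), and $\epsilon_\ell=0$ for $\ell\ge L/2$. For a number $\mathcal N\ge2$ define

$$\ell_*(\mathcal N)=\begin{cases}\xi\ln\mathcal N&\text{(E)}\\ \mathcal N^{1/(d+2\sigma)}&\text{(P)}\end{cases},\qquad\rho(\mathcal N)=\frac{\min(V,\ell_*^d)}{\mathcal N}.\tag{6}$$

The bounds on $\epsilon_\ell$ then give

$$n_\ell/\mathcal N+\epsilon_\ell^2\lesssim\rho(\mathcal N)\qquad\text{for }\ell=\lceil\ell_*(\mathcal N)\rceil.\tag{7}$$

### 2.3 Lattice spring models

A concrete class of admissible systems has the energy

$$E=\sum_{\mathbf r}U_{\mathbf r}(x_{\mathbf r})+\sum_{\langle\mathbf r\mathbf s\rangle}W_{\mathbf r\mathbf s}(x_{\mathbf r}-x_{\mathbf s}),\qquad 0<k_-\le U_{\mathbf r}''\le k_+,\quad 0\le W_{\mathbf r\mathbf s}''\le J,\tag{8}$$

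with smooth quenched potentials and nearest-neighbor bonds. The dynamics is $\mathrm dx_{\mathbf r}=-\partial_{\mathbf r}E\,\mathrm d\tau+\sqrt{2/\beta}\,\mathrm dB_{\mathbf r}$. Appendix D.1 verifies Eqs. (4) and (5) in case (E), for every $J$ and uniformly in the volume and the potentials.

The harmonic model has $U_{\mathbf r}=k_{\mathbf r}(x-a_{\mathbf r})^2/2$ and $W_{\mathbf r\mathbf s}=Jx^2/2$. Up to the normalization of $J$, this is the energy used in Ref. [1].

## 3 Spatial correlation functions

### 3.1 The covariance field

Let $N\ge2$ and define

$$\begin{aligned}F(\mathbf r)&=\mathbf E^c\mathbf E^{\mathbf r'}\,\mathrm{tr}(PG_{\mathbf r',\mathbf r'+\mathbf r}P\Gamma),\\ T(\mathbf r)&=\mathbf E^c\mathbf E^{\mathbf r'}\,\mathrm{tr}\big[P(g_{\mathbf r'}-\Gamma)P(g_{\mathbf r'+\mathbf r}-\Gamma)\big],\\ Z(\mathbf r)&=\mathbf E^c\mathbf E^{\mathbf r'}\sum_{\mathbf s,\mathbf s'}\sum_{i,j,i',j'}P_{ij}P_{i'j'}\,\kappa(y_{i\mathbf r'},y_{j\mathbf s},y_{i',\mathbf r'+\mathbf r},y_{j'\mathbf s'}).\end{aligned}$$

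**Theorem 1.** *For any field with finite fourth moments,*

$$C_{\rm int}[v](\mathbf r)=\tfrac12\delta v_{\rm int}^2+VF(\mathbf r)+T(\mathbf r)+Z(\mathbf r)-\tfrac12\mathbf E^{\mathbf r}Z.\tag{9}$$

*Suppose in addition that the basins are admissible and their ensemble is translation invariant. Let $\eta(\mathbf r)$ bound the modulus of the covariance, over the basins, of any entry of $g_{\mathbf r'}$ with any entry of $g_{\mathbf r'+\mathbf r}$. Then*

$$N\,\big|C_{\rm int}[v](\mathbf r)-\tfrac12\delta v_{\rm int}^2\big|\lesssim V\psi(\mathbf r)+V^{-1}+\sqrt{\eta(\mathbf r)}+\sqrt{\mathbf E^{\mathbf r}\eta}.\tag{10}$$

Assume that $\eta$ tends to zero at large distances, uniformly in $V$ and $N$ but arbitrarily slowly, and that $N\delta v_{\rm int}^2$ is bounded below. Then $C_{\rm int}[v](\mathbf r)/\delta v_{\rm int}^2\to1/2$ as $V\psi(\mathbf r)\to0$, uniformly in the sampling time. The plateau thus sets in beyond $\xi\ln V$ in case (E) and beyond $L^{d/(d+\sigma)}$ in case (P). Both lengths are much smaller than $L$.

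For uncorrelated time entries, $G_{\mathbf r\mathbf s}=G^0_{\mathbf r\mathbf s}I$, and the definition of $T$ gives

$$T(\mathbf r)=\frac{N-1}{N^2}\big[C_{\rm ext}[\chi](\mathbf r)-\Delta_{\rm ne}^2\big].$$

The internal correlation function therefore inherits any long-range tail of the external one.

### 3.2 Limits of the scaling law

Two Gaussian examples show that Eq. (2) is not general. In both, $T=Z=0$.

*The plateau need not be $1/2$.* Take $G_{\mathbf r\mathbf s}=(\delta_{\mathbf r\mathbf s}+a/V)I$ with $a>-1$. Such $1/V$ terms arise from global constraints [12]. Here $g_{\mathbf r}=\Gamma=(1+a)I$ and $\delta v_{\rm int}^2=2(1+a)^2\,\mathrm{tr}P^2$. Equation (9) gives

$$\frac{C_{\rm int}[v](\mathbf r\neq\mathbf 0)}{\delta v_{\rm int}^2}=\frac{1+2a}{2+2a},$$

which takes every value below $1$. This field obeys Eq. (4) with the marginal envelope $\sigma=0$, so the condition $\sigma>0$ cannot be dropped.

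*The peak shape depends on the sampling time.* Take the harmonic model with $k_{\mathbf r}=k$ and $J>0$. Mode $\mathbf q$ relaxes at the rate $\omega_{\mathbf q}=k+2J\sum_\mu(1-\cos q_\mu)$ and has the covariance matrix $S_{\mathbf q}(i,j)=e^{-\omega_{\mathbf q}\delta\tau|i-j|}/\omega_{\mathbf q}$. Equation (9) takes the form (2) with

$$\sum_{\mathbf r}c(\mathbf r)e^{\mathrm i\mathbf q\cdot\mathbf r}=\frac{\mathrm{tr}(PS_{\mathbf q}PS_{\mathbf 0})}{\mathrm{tr}(PS_{\mathbf 0}PS_{\mathbf 0})}=\frac{\omega_{\mathbf 0}}{\omega_{\mathbf q}}\times\begin{cases}\dfrac{1-e^{-\omega_{\mathbf q}\delta\tau}}{1-e^{-\omega_{\mathbf 0}\delta\tau}}&N=2,\\[2ex]\dfrac{\coth[(\omega_{\mathbf q}+\omega_{\mathbf 0})\delta\tau/2]}{\coth(\omega_{\mathbf 0}\delta\tau)}&N\to\infty.\end{cases}$$

The first line uses that $P$ has rank one, and the second that $\sum_te^{-b|t|}=\coth(b/2)$. For small $\delta\tau$ the two results tend to $1$ and to $2\omega_{\mathbf 0}^2/[\omega_{\mathbf q}(\omega_{\mathbf q}+\omega_{\mathbf 0})]$. They differ for every $\mathbf q\ne\mathbf 0$. The peak thus broadens from a single site to a finite width as $\Delta\tau$ grows. This is compatible with the data collapse found in Ref. [1] at long sampling times.

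### 3.3 An optimal local field

The large term $VF$ in Eq. (9) comes from distant sites $\mathbf s$ in Eq. (3), which add noise and almost no signal. We remove them and restore the volume average by a uniform shift:

$$u_{\mathbf r}=\sum_{|\mathbf s-\mathbf r|\le\ell}y_{\mathbf r}^TPy_{\mathbf s},\qquad\tilde v_{\mathbf r}=u_{\mathbf r}+v-\mathbf E^{\mathbf r'}u_{\mathbf r'}.\tag{11}$$

For every series $\mathbf E^{\mathbf r}\tilde v_{\mathbf r}=v$. The correlation functions of $\tilde v_{\mathbf r}$ therefore satisfy Eq. (1), and their volume averages are exactly $\delta v_{\rm tot}^2$, $\delta v_{\rm int}^2$ and $\delta v_{\rm ext}^2$.

**Theorem 2.** *Let $N\ge2$, $\ell=\lceil\ell_*(VN)\rceil$ and $\mathbf q\ne\mathbf 0$.*

*(i) In every admissible basin, $\langle|\tilde v_{\mathbf q}-\langle v_{\mathbf q}\rangle|^2\rangle\lesssim\rho(VN)$. For any ensemble of such basins,*

$$C_{\rm int}[\tilde v](\mathbf q)\lesssim\rho(VN),\qquad\Big|\sqrt{C_{\rm ext}[\tilde v](\mathbf q)}-\sqrt{C_{\rm ext}[v](\mathbf q)}\Big|\le2K\epsilon_\ell .\tag{12}$$

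*(ii) For any function $\mathcal O$ of the series there is an admissible basin with $\langle|\mathcal O-\langle v_{\mathbf q}\rangle|^2\rangle\gtrsim\rho(VN)$.*

*(iii) If $\mathcal O$ depends only on the modes $x_{t\mathbf 0}$ and $x_{t\mathbf q}$, the lower bound in (ii) is $1/N$.*

Part (iii) applies to the original field. For example, uncoupled harmonic springs with independent time entries have $C_{\rm int}[v](\mathbf q)=\mathrm{tr}P^2\;\mathbf E^c(\chi^2+|\chi_{\mathbf q}|^2)\asymp1/N$.

In case (E) the new field gains a factor $V/\ln^d(VN)$. Multiplying $\ell$ by a constant makes the change in $C_{\rm ext}$ smaller than any prescribed power of $1/(VN)$, without altering the order of the noise.

## 4 Global properties

### 4.1 Resolution of the external fluctuations

The mode $\mathbf q=\mathbf 0$ cannot be improved while its value is required to equal $v$ for each series. To measure $\Delta_{\rm ne}$ we drop this requirement.

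Consider $N_c\ge2$ basins, each with $N_k\ge4$ series of length $N\ge1$. Given the basins, all series are independent, as for the long spacer times of Ref. [1]. For any $\mathbf q$, including $\mathbf 0$, the target is

$$D_{\mathbf q}=\mathbf E^c\,|\chi_{\mathbf q}-\mathbf E^c\chi_{\mathbf q}|^2 .$$

Thus $D_{\mathbf 0}$ is $\Delta_{\rm ne}^2$ for the sampled basins. For a translation-invariant ensemble and $N_c\to\infty$, $D_{\mathbf q}$ is the long-time limit of $C_{\rm ext}[v](\mathbf q)$.

Call $R>0$ *attainable* if some function $\hat D$ of the data satisfies

$$\Pr\big\{|\hat D-D_{\mathbf q}|\le\tfrac14(D_{\mathbf q}+R)\big\}\ge\tfrac9{10}\tag{13}$$

for every choice of $N_c$ admissible basins. Signals above $R$ are then measured to within 50%. The *resolution* $R_{\mathbf q}$ is the infimum of the attainable values.

**Theorem 3.** *Let $\mathcal N=VNN_k\sqrt{N_c}$. Uniformly in $\mathbf q$, $V$, $N$, $N_k$ and $N_c$,*

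$$R_{\mathbf q}\asymp\frac{\min\{V,\ell_*(\mathcal N)^d\}}{VNN_k\sqrt{N_c}}.\tag{14}$$

*If $\hat D$ may use only the modes $x_{t\mathbf 0}$ and $x_{t\mathbf q}$, then*

$$R_{\mathbf q}\asymp\frac1{NN_k\sqrt{N_c}}.\tag{15}$$

The estimator that attains these orders is explicit. For a pair of series $k,k'$ in one basin, set

$$z_{t\mathbf r}=\sqrt{\beta/2}\,(x_{kt\mathbf r}-x_{k't\mathbf r}),\qquad w_{\mathbf r}=\sum_{|\mathbf s-\mathbf r|\le\ell}\mathbf E^tz_{t\mathbf r}z_{t\mathbf s}.\tag{16}$$

Taking the difference removes the unknown quenched mean without any finite-time bias. Form two disjoint groups of $\lfloor N_k/4\rfloor$ pairs, and let $w^{(1)}$ and $w^{(2)}$ be the group averages. Then

$$\hat D=\mathrm{Re}\,\mathbf E^c\Big[\big(w^{(1)}_{\mathbf q}-\mathbf E^cw^{(1)}_{\mathbf q}\big)\,\overline{\big(w^{(2)}_{\mathbf q}-\mathbf E^cw^{(2)}_{\mathbf q}\big)}\Big].\tag{17}$$

Use $\ell=\lceil\ell_*(\mathcal N)\rceil$ for Eq. (14) and $\ell=L$ for Eq. (15).

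### 4.2 Sampling time and volume dependence

Solving $R_{\mathbf q}\le V^{-2\gamma}$ for $N$ at fixed $N_k$ and $N_c$ gives the table of Sec. 1.3. Three consequences deserve mention.

First, no processing of the global series, including the $N_k$-extrapolation of Ref. [1], beats $NN_k\sqrt{N_c}\sim V^{2\gamma}$ for all admissible systems.

Second, in case (E) the full field reduces the required length to $\ln^dV$ for $\gamma=1/2$, and this logarithm cannot be removed in general. For $\gamma<1/2$, four snapshots per basin suffice when $V$ is large.

Third, in case (P) the condition $(VN)^{-2\sigma/(d+2\sigma)}\lesssim V^{-2\gamma}$ reads $N\gtrsim V^{2\gamma-1+\gamma d/\sigma}$. This improves on $V^{2\gamma}$ exactly when $\sigma>\gamma d$. For $\gamma=1/2$, the thermal correlations must decay faster than $r^{-3d/2}$.

### 4.3 Examples for lattice spring models

The logarithm disappears if the thermal covariances depend locally on the disorder. Consider the harmonic model with $k_{\mathbf r}=f(\phi_{\mathbf r})$, under two assumptions:

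- $\phi$ is a centered, translation-invariant Gaussian field with unit variance and covariance $C[\phi](\mathbf r)\ge0$.
- $f$ is nonconstant, nondecreasing and continuously differentiable, with bounded derivative and values in $[k_-,k_+]$.

Let $N_c\to\infty$, and let $w=\mathbf E^{\mathbf r}w_{\mathbf r}$ be computed from one pair of series. The constants below depend only on $d$, $J$, $f$ and $\delta\tau$.

**Theorem 4.** *For every $J\ge0$ and all $\ell,N\ge1$,*

$$\Delta_{\rm ne}^2\asymp\mathbf E^{\mathbf r}C[\phi](\mathbf r),\qquad\Big|\frac{\delta w_{\rm tot}^2}{\Delta_{\rm ne}^2}-1\Big|\lesssim e^{-\ell/2\xi}+\frac{\ell^d}{NV\Delta_{\rm ne}^2}.\tag{18}$$

For $C[\phi]\asymp(1+|\mathbf r|)^{-a}$ this gives $\gamma=\min(1/2,a/2d)$, with $\Delta_{\rm ne}^2\asymp\ln V/V$ at $a=d$. Reference [1] obtains these exponents for uncoupled springs.

Since $\mathbf E^{\mathbf r}C[\phi]\ge1/V$, a relative accuracy $\varepsilon$ is reached with $\ell\sim\ln(1/\varepsilon)$ and $N\sim\varepsilon^{-1}\ln^d(1/\varepsilon)$, for every volume. The ordinary total variance of $w$ then measures the non-ergodicity parameter directly.

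## 5 Conclusion

### 5.1 General points made

The decomposition (1) holds for any local field, but its internal part depends strongly on the field chosen. Equation (11) minimizes that part up to a constant factor while keeping the three global variances. Equation (14) gives the corresponding limit on measuring the external fluctuations. For short-range thermal correlations, the sampling time $V^{2\gamma}$ can be replaced by at most $\ln^dV$, even when the quenched disorder is long-ranged.

### 5.2 Outlook

The lower bounds are worst-case statements over the admissible basins, and a specific model may allow better, as Theorem 4 shows. Equation (15) concerns one wavevector at a time and does not restrict methods that pool many modes. The optimal window requires a known bound on the thermal decay.

Thermal correlations with the marginal elastic decay $r^{-d}$ are not admissible. Equation (9) still holds for them, but by Theorem 3 any gain in sampling time must use more than a bound on their decay.

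## Appendix A: Covariances of the local fields

### A.1 Some useful general relations

Let $y$ be centered and $P$ symmetric. Expanding the fourth moment in cumulants gives

$$\begin{aligned}\mathrm{Cov}(y_{\mathbf r}^TPy_{\mathbf s},\,y_{\mathbf r'}^TPy_{\mathbf s'})={}&\mathrm{tr}(PG_{\mathbf r\mathbf r'}PG_{\mathbf s'\mathbf s})+\mathrm{tr}(PG_{\mathbf r\mathbf s'}PG_{\mathbf r'\mathbf s})\\&+\sum_{i,j,i',j'}P_{ij}P_{i'j'}\,\kappa(y_{i\mathbf r},y_{j\mathbf s},y_{i'\mathbf r'},y_{j'\mathbf s'}).\end{aligned}\tag{A1}$$

Assume Eqs. (4) and (5), and that the absolute row sums of $P$ are at most $2/N$. The last condition holds for Eq. (3) and for $P=I/N$.

In operator norm, $\|P\|\le2/N$ and $\|G_{\mathbf r\mathbf s}\|\lesssim\psi(\mathbf r-\mathbf s)$. For any matrices $X,Y$,

$$|\mathrm{tr}(PXPY)|\le4\|X\|\,\|Y\|/N.\tag{A2}$$

Summing first over $j$ and $j'$, we also have

$$\sum_{i,j,i',j'}|P_{ij}P_{i'j'}|\,e^{-|i-i'|/2\tau_{\rm b}}\lesssim1/N.\tag{A3}$$

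By Eqs. (5) and (A3), the last term of Eq. (A1), summed in modulus over $\mathbf s$ and $\mathbf s'$, is $\lesssim\psi(\mathbf r-\mathbf r')/N$.

For the windowed field $u_{\mathbf r}$ of Eq. (11), it follows that

$$\sum_{\mathbf r'}|\mathrm{Cov}(u_{\mathbf r},u_{\mathbf r'})|\lesssim\frac1N\sum_{|\mathbf s-\mathbf r|\le\ell}\sum_{\mathbf r',\mathbf s'}\big[\psi(\mathbf r-\mathbf r')\psi(\mathbf s-\mathbf s')+\psi(\mathbf r-\mathbf s')\psi(\mathbf r'-\mathbf s)\big]+\frac1N\lesssim\frac{n_\ell}N .$$

Hence, for every $\mathbf q$,

$$\langle|u_{\mathbf q}-\langle u_{\mathbf q}\rangle|^2\rangle\le V^{-2}\sum_{\mathbf r,\mathbf r'}|\mathrm{Cov}(u_{\mathbf r},u_{\mathbf r'})|\lesssim\frac{n_\ell}{VN}.\tag{A4}$$

### A.2 Proof of Theorem 1

Sum Eq. (A1) over all $\mathbf s$ and $\mathbf s'$. The two traces become $V\,\mathrm{tr}(PG_{\mathbf r\mathbf r'}P\Gamma)$ and $\mathrm{tr}(Pg_{\mathbf r}Pg_{\mathbf r'})$.

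Put $M_0=\mathbf E^c\,\mathrm{tr}(P\Gamma P\Gamma)$. Averaging over positions and basins, and using $\mathbf E^{\mathbf r}(g_{\mathbf r}-\Gamma)=0$, gives

$$C_{\rm int}[v]=VF+M_0+T+Z .$$

Since $\mathbf E^{\mathbf r}VF=M_0$ and $\mathbf E^{\mathbf r}T=0$, the volume average is $\delta v_{\rm int}^2=2M_0+\mathbf E^{\mathbf r}Z$. Eliminating $M_0$ proves Eq. (9).

For admissible basins, Sec. A.1 gives $|F(\mathbf r)|+|Z(\mathbf r)|\lesssim\psi(\mathbf r)/N$, and so $|\mathbf E^{\mathbf r}Z|\lesssim1/(VN)$.

It remains to bound $T$. Translation invariance gives $\mathbf E^cg_{\mathbf r}=\mathbf E^c\Gamma$. With $\mathrm{Cov}^c$ the covariance over basins,

$$T(\mathbf r)=\sum_{i,j,i',j'}P_{ij}P_{i'j'}\Big[\mathrm{Cov}^c\big(g_{\mathbf r'}(i,j'),g_{\mathbf r'+\mathbf r}(i',j)\big)-\mathrm{Cov}^c\big(\Gamma(i,j'),\Gamma(i',j)\big)\Big].$$

The two covariances are bounded in modulus by $\eta(\mathbf r)$ and $\mathbf E^{\mathbf r}\eta$. By Eq. (4), both are also $\lesssim e^{-|i-j'|/\tau_{\rm b}}$. Take the geometric mean of the two bounds and apply Eq. (A3) with $i'$ and $j'$ exchanged. This gives $N|T(\mathbf r)|\lesssim\sqrt{\eta(\mathbf r)}+\sqrt{\mathbf E^{\mathbf r}\eta}$, which completes Eq. (10). ∎

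## Appendix B: Upper bounds

### B.1 Proof of Theorem 2(i)

For $\mathbf q\ne\mathbf 0$ we have $\tilde v_{\mathbf q}=u_{\mathbf q}$. Since $|\mathrm{tr}(PG_{\mathbf r\mathbf s})|\le2K\psi(\mathbf r-\mathbf s)$,

$$|\langle u_{\mathbf q}\rangle-\langle v_{\mathbf q}\rangle|\le2K\epsilon_\ell .$$

Together with Eq. (A4), the mean square error is $\lesssim n_\ell/(VN)+\epsilon_\ell^2$. By Eq. (7) this is $\lesssim\rho(VN)$. The second bound in Eq. (12) is the triangle inequality for the norm $(\mathbf E^c|\cdot|^2)^{1/2}$. ∎

### B.2 Upper bounds in Theorem 3

The field $z$ of Eq. (16) is centered, with the same covariance as $y$ and half its fourth cumulant. Therefore

$$\langle w_{\mathbf r}\rangle=\chi^\ell_{\mathbf r}\equiv\sum_{|\mathbf s-\mathbf r|\le\ell}G^0_{\mathbf r\mathbf s},\qquad|\chi^\ell_{\mathbf q}-\chi_{\mathbf q}|\le K\epsilon_\ell .$$

Write $w^{(a)}_{\mathbf q}=\chi^\ell_{\mathbf q}+e_a$ for $a=1,2$. The errors are centered, and independent for different $a$ and different basins. By Eq. (A4) with $P=I/N$, their variances are at most some $s^2\lesssim n_\ell/(VNN_k)$.

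Regard these quantities as vectors indexed by $c$, with the scalar product $(a,b)=\mathbf E^ca\bar b$. Let $Q$ be the orthogonal projection that subtracts the $c$-average, and let $D^\ell=(Q\chi^\ell_{\mathbf q},Q\chi^\ell_{\mathbf q})$. Then

$$\hat D-D^\ell=\mathrm{Re}\big[(e_1,Q\chi^\ell_{\mathbf q})+(Q\chi^\ell_{\mathbf q},e_2)+(Qe_1,e_2)\big].$$

By independence, each of the first two terms has mean square at most $s^2D^\ell/N_c$. Conditioning on $e_1$ shows that the third has mean square at most $s^4/N_c$. Chebyshev's inequality then gives, with probability at least $9/10$,

$$|\hat D-D^\ell|\le\sqrt{10/N_c}\;\big(2s\sqrt{D^\ell}+s^2\big).$$

Moreover $|\sqrt{D^\ell}-\sqrt{D_{\mathbf q}}|\le K\epsilon_\ell$. Applying $2ab\le\varepsilon a^2+b^2/\varepsilon$ to the cross terms, with a small fixed $\varepsilon$, we obtain

$$|\hat D-D_{\mathbf q}|-\tfrac14D_{\mathbf q}\lesssim s^2/\sqrt{N_c}+\epsilon_\ell^2\lesssim n_\ell/\mathcal N+\epsilon_\ell^2 .$$

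Equation (7) now gives the upper bound in Eq. (14).

For $\ell=L$ we have $n_\ell=V$ and $\epsilon_\ell=0$. In that case $w_{\mathbf q}=V\,\mathbf E^tz_{t\mathbf q}z_{t\mathbf 0}$ uses only the two allowed modes, which gives the upper bound in Eq. (15). ∎

## Appendix C: Lower bounds

### C.1 A family of nearly indistinguishable basins

Take $\mathcal N=VN$ for Theorem 2 and $\mathcal N=VNN_k\sqrt{N_c}$ for Theorem 3.

For an integer $1\le\ell\le L$, partition the lattice into boxes with sides between $\ell$ and $2\ell-1$. Let $\Pi$ be the orthogonal projection onto fields that are constant on each box. Put

$$h_{\mathbf r}=\cos(\mathbf q\cdot\mathbf r),\qquad H=\mathrm{diag}(h),\qquad A=\tfrac12(H\Pi+\Pi H).$$

Then $\|A\|\le1$ and $\mathrm{tr}A^2\le\mathrm{tr}\,\Pi\le V/\ell^d$. The entries satisfy $|A_{\mathbf r\mathbf s}|\le\ell^{-d}$ and vanish between different boxes.

For $\zeta\in\{0,\pm1\}$ and $0<\theta\le1/2$, let basin $\zeta$ consist of independent, centered Gaussian snapshots with

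$$G^0=I+\zeta\theta A .$$

Its susceptibility mode is $\chi_{\mathbf q}=\delta_{\mathbf q\mathbf 0}+\zeta\theta a$, where $a=(A\mathbf 1)_{\mathbf q}$. Because $\Pi\mathbf 1=\mathbf 1$ and $\mathbf E^{\mathbf r}h_{\mathbf r}^2\ge1/2$,

$$\mathrm{Re}\,a=\frac{h^Th+h^T\Pi h}{2V}\ge\frac14.\tag{C1}$$

We now choose $\ell$ and $\theta$, using a small constant $\lambda>0$.

*Full field.* Take $\ell=\min\{L,\max(1,\lfloor\ell_*/8\rfloor)\}$ and $\theta^2=\lambda\ell^d/\mathcal N$, so that $\theta^2\asymp\lambda\rho(\mathcal N)$.

We check admissibility. Equation (5) is trivial, and the diagonal of $G^0$ is at most $3/2\le K$. If $\ell=1$ there are no other entries. Otherwise $\ell\le\ell_*/8$, and for small $\lambda$:

- in case (E), $\theta^2\le\lambda(\xi\ln\mathcal N)^d/\mathcal N\le\mathcal N^{-1/2}\le e^{-4\ell/\xi}$;
- in case (P), $\theta^2\le\lambda\ell^{-2\sigma}$, so that $\theta\ell^{-d}\le(2\ell)^{-d-\sigma}$.

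Two sites of one box are at distance at most $2\ell-2$. Equation (4) therefore holds in both cases.

*Two modes.* Take $\ell=1$ and $\theta^2=\lambda V/\mathcal N$. Then $G^0$ is diagonal and admissible. The data are the projections of the snapshots onto the span of $1$, $\cos(\mathbf q\cdot\mathbf r)$ and $\sin(\mathbf q\cdot\mathbf r)$, which has dimension at most three.

In both settings an observed snapshot has covariance $I+\zeta\theta B$, where $B$ is $A$ or its compression to that span. In both,

$$\|B\|\le1,\qquad\theta^2\le\lambda V/\mathcal N,\qquad\theta^2\,\mathrm{tr}B^2\le3\lambda V/\mathcal N.\tag{C2}$$

Let $p_\zeta$ be the density of $n$ observed snapshots, and put $m=n\theta^2\,\mathrm{tr}B^2/2$. Gaussian integration in the eigenbasis of $B$ gives, for $\zeta,\zeta'=\pm1$,

$$\int\frac{p_\zeta p_{\zeta'}}{p_0}=\det(I-\zeta\zeta'\theta^2B^2)^{-n/2}\le e^{\zeta\zeta'm+m\theta^2}.\tag{C3}$$

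The inequality uses $-\ln(1-u)\le u+u^2$ for $|u|\le1/2$.

We also use a consequence of the Cauchy–Schwarz inequality: for any densities $p$ and $p_0$,

$$\int\frac{p^2}{p_0}\le1.1\quad\Longrightarrow\quad\frac12\int|p-p_0|\le\frac12\sqrt{0.1}<0.16.\tag{C4}$$

### C.2 Proof of Theorem 2(ii) and (iii)

Here $n=N$, so Eq. (C2) gives $m\le3\lambda/2$. For small $\lambda$, Eqs. (C3) and (C4) imply $\int\min(p_0,p_1)\ge0.84$.

In these basins $\langle v_{\mathbf q}\rangle=(1-1/N)\chi_{\mathbf q}$. By Eq. (C1), its values $b_0$ and $b_1$ in basins $0$ and $1$ differ by at least $\theta/8$. For any $\mathcal O$,

$$\int|\mathcal O-b_0|^2p_0+\int|\mathcal O-b_1|^2p_1\ge\tfrac12|b_0-b_1|^2\int\min(p_0,p_1)\gtrsim\theta^2 .$$

One of the two errors is therefore $\gtrsim\theta^2$. This is of order $\rho(VN)$ for the full field and $1/N$ for two modes. ∎

### C.3 Lower bounds in Theorem 3

We compare two ensembles. In the first, all basins have $\zeta_c=0$. In the second, the $\zeta_c$ are independent random signs. Let $\mathcal P_0$ and $\mathcal P_1$ be the densities of all the data.

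Now $n=NN_k$, so Eq. (C2) gives $m\le3\lambda/(2\sqrt{N_c})$ and $\theta^2\le\lambda/\sqrt{N_c}$. Averaging Eq. (C3) over the signs,

$$\int\frac{\mathcal P_1^2}{\mathcal P_0}\le\big(e^{m\theta^2}\cosh m\big)^{N_c}\le e^{N_c(m\theta^2+m^2/2)}\le e^{3\lambda^2}\le1.1$$

for small $\lambda$. By Eq. (C4), the probabilities of any event in the two ensembles differ by less than $0.16$.

Suppose that some $R\le\theta^2/128$ is attainable. In the first ensemble $D_{\mathbf q}=0$, so Eq. (13) gives $\Pr\{\hat D>R/4\}\le0.1$.

In the second ensemble $D_{\mathbf q}=\theta^2|a|^2(1-\bar\zeta^2)$, where $\bar\zeta=\mathbf E^c\zeta_c$. The mean of $\bar\zeta^2$ is $1/N_c\le1/2$. By Markov's inequality, $\bar\zeta^2\le3/4$ with probability at least $1/3$.

For such signs $D_{\mathbf q}\ge\theta^2/64\ge2R$. Equation (13) then gives $\hat D\ge\frac34D_{\mathbf q}-\frac14R>R/4$ with conditional probability at least $0.9$. Hence $\Pr\{\hat D>R/4\}\ge0.3$.

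The two probabilities differ by at least $0.2$, a contradiction. Thus $R_{\mathbf q}\ge\theta^2/128$, which is the lower bound in Eq. (14) or Eq. (15), according to the setting. ∎

## Appendix D: Lattice spring models

### D.1 Admissibility

The argument is a dynamical form of the random-walk representation of Ref. [13].

The dynamics of Eq. (8) contracts at rate $k_-$, so its stationary solution is a functional of the past Brownian increments. The Malliavin derivative of $y_{\mathbf r}(\tau)$ with respect to the noise at $(\tau',\mathbf s)$ is $\sqrt2\,\mathcal U_{\mathbf r\mathbf s}(\tau,\tau')$ for $\tau'\le\tau$, and zero otherwise. Here $\partial_\tau\mathcal U=-\mathcal H\mathcal U$ and $\mathcal U(\tau',\tau')=I$, with $\mathcal H$ the Hessian of $E$ along the path.

The off-diagonal entries of $-\mathcal H$ are nonnegative, so this equation preserves inequalities. Choose $\mu>0$ with $2dJ(e^\mu-1)\le k_-/2$. The vector $b_{\mathbf r}=e^{-\mu|\mathbf r-\mathbf s|}$ satisfies $-\mathcal Hb\le-k_-b/2$. By comparison,

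$$0\le\mathcal U_{\mathbf r\mathbf s}(\tau,\tau')\le e^{-\mu|\mathbf r-\mathbf s|-k_-(\tau-\tau')/2}.\tag{D1}$$

The Clark–Ocone formula [14] writes a centered functional as the Itô integral of the conditional expectation of its derivative. By Eq. (D1), the integral representing $y$ has uniformly bounded quadratic variation. All moments of $y$ are therefore bounded uniformly.

Let $X$ and $Y$ be products of at most three values of $y$. The Itô isometry bounds $|\mathrm{Cov}(X,Y)|$ by the sum over $\mathbf s$ and integral over $\tau'$ of the product of the $L^2$ norms of their derivatives. The product rule and Eq. (D1) then give

$$|\mathrm{Cov}(X,Y)|\le\mathrm{const}\cdot e^{-\nu\,\mathrm{dist}}\tag{D2}$$

for some $\nu>0$. Here dist is the distance between the two groups of points in the metric $|\mathbf r-\mathbf r'|+|t-t'|$. This proves Eq. (4).

For Eq. (5) we use the standard largest-gap argument [15]. Any four points split into two groups whose distance is at least one third of their diameter. According to the sizes of the groups, write

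$$\kappa=\mathrm{Cov}(y_1y_2,y_3y_4)-\langle y_1y_3\rangle\langle y_2y_4\rangle-\langle y_1y_4\rangle\langle y_2y_3\rangle,$$

or write $\kappa$ as $\mathrm{Cov}(y_1,y_2y_3y_4)$ minus the three pairings. Every term contains a covariance across the gap, so $|\kappa|\le\mathrm{const}\cdot e^{-\nu\,\mathrm{diam}/3}$.

For the points in Eq. (5),

$$\mathrm{diam}\ge\tfrac12(|\mathbf r-\mathbf r'|+|i-i'|)+\tfrac14(|\mathbf s-\mathbf r|+|\mathbf s'-\mathbf r'|).$$

Summing over $\mathbf s$ and $\mathbf s'$ proves Eq. (5), with suitable $K$, $\xi$ and $\tau_{\rm b}$. ∎

### D.2 Proof of Theorem 4

In the harmonic model $G^0=\mathcal H^{-1}$ has nonnegative entries, and $(\mathcal H\mathbf 1)_{\mathbf r}=k_{\mathbf r}$. Thus $\sum_{\mathbf s}G^0_{\mathbf r\mathbf s}k_{\mathbf s}=1$, which gives $1/k_+\le\chi_{\mathbf r}\le1/k_-$.

Let $\partial_{\mathbf u}=\partial/\partial\phi_{\mathbf u}$ and $\chi^\ell=\mathbf E^{\mathbf r}\chi^\ell_{\mathbf r}$. From $\partial_{\mathbf u}G^0_{\mathbf r\mathbf s}=-f'(\phi_{\mathbf u})G^0_{\mathbf r\mathbf u}G^0_{\mathbf u\mathbf s}$ and Eq. (4),

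$$\partial_{\mathbf u}\chi=-\frac{f'(\phi_{\mathbf u})\chi_{\mathbf u}^2}{V},\qquad|\partial_{\mathbf u}(\chi-\chi^\ell)|\lesssim\frac1V\sum_{|\mathbf r-\mathbf s|>\ell}e^{-(|\mathbf r-\mathbf u|+|\mathbf u-\mathbf s|)/\xi}\lesssim\frac{e^{-\ell/2\xi}}V.$$

Put $\bar\phi=\mathbf E^{\mathbf r}\phi_{\mathbf r}$ and $\Sigma=\mathbf V^c\bar\phi=\mathbf E^{\mathbf r}C[\phi]$. The Gaussian Poincaré inequality [16] states that

$$\mathbf V^cX\le\mathbf E^c\sum_{\mathbf u,\mathbf u'}C[\phi](\mathbf u-\mathbf u')\,\partial_{\mathbf u}X\,\partial_{\mathbf u'}X .$$

Since $C[\phi]\ge0$, it yields

$$\Delta_{\rm ne}^2\lesssim\Sigma,\qquad\mathbf V^c(\chi-\chi^\ell)\lesssim e^{-\ell/\xi}\,\Sigma.\tag{D3}$$

For the reverse bound, Gaussian integration by parts gives

$$\mathrm{Cov}^c(\chi,\bar\phi)=-\Sigma\;\mathbf E^c\mathbf E^{\mathbf u}f'(\phi_{\mathbf u})\chi_{\mathbf u}^2 .$$

The Cauchy–Schwarz inequality then implies $\Delta_{\rm ne}^2\ge k_+^{-4}\,[\mathbf E^cf'(\phi_{\mathbf u})]^2\,\Sigma$. The prefactor is positive because $f$ is nondecreasing and nonconstant. This proves $\Delta_{\rm ne}^2\asymp\Sigma$.

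Finally, $\delta w_{\rm tot}^2=\mathbf V^c\chi^\ell+\delta w_{\rm int}^2$. Equation (D3) and the triangle inequality give $|\mathbf V^c\chi^\ell-\Delta_{\rm ne}^2|\lesssim e^{-\ell/2\xi}\Delta_{\rm ne}^2$. Equation (A4) gives $\delta w_{\rm int}^2\lesssim\ell^d/(VN)$. Together these prove Eq. (18). ∎
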